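\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\NP}{{\sf NP}}
\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CG}{\textup{\textsc{Clique Graph}}}

\title{Recognizing Clique Graphs in Minor-Closed Classes\\ and in Classes of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a clique graph if it is the intersection graph of the maximal cliques of some graph. Recognizing clique graphs is known to be \NP-complete, even for graphs of maximum degree~14 and clique number~12. We prove that planar clique graphs can be recognized in linear time. More generally, the problem is linear-time solvable on every minor-closed class that excludes an apex graph, and it is \NP-complete on every other minor-closed class. We also find the exact thresholds for the degree and the clique number: the problem is linear-time solvable for maximum degree at most~7, and it is \NP-complete for maximum degree~8 and clique number~4.
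\end{abstract}

\section{Introduction}\label{s-intro}

The clique operator has been studied since the 1960s and has a large literature; see the survey of Szwarcfiter~\cite{Sz03}. It maps a graph $H$ to the graph $K(H)$ whose vertices are the maximal cliques of $H$, two of them being adjacent if they intersect. A graph $G$ is a \emph{clique graph} if it is isomorphic to $K(H)$ for some graph $H$. We study the corresponding recognition problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\CG\\[2pt]
\begin{tabular}{rl}
\emph{Instance:} & a graph $G$.\\
\emph{Question:} & is $G$ a clique graph?
\end{tabular}}}
\end{center}

In 1968, Hamelink~\cite{Ha68} showed that not every graph is a clique graph, and that a graph is one if its maximal cliques have the Helly property. In 1971, Roberts and Spencer~\cite{RS71} proved that $G$ is a clique graph if and only if its edges can be covered by a family of complete sets with the Helly property. For $K_4$-free graphs they showed that it is enough to test the family of maximal cliques, so this case is polynomial-time solvable.

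The complexity of the general problem was open for 35 years, until Alc\'on, Faria, de Figueiredo and Gutierrez~\cite{AFFG09} proved it \NP-complete. Their result holds for graphs of maximum degree~14 and clique number~12. In~\cite{AFFG13} the same authors called for the study of classes on which the problem becomes polynomial-time solvable, and of smaller classes on which it stays hard. There they proved \NP-completeness for split graphs and gave algorithms for several subclasses of split graphs. Planar clique graphs were investigated by Alc\'on and Gutierrez~\cite{AG04}, who obtained a necessary condition for them. To our knowledge, the complexity of the planar case has remained open, and the bounds 14 and 12 have not been improved. We therefore consider the following question:

\medskip
\noindent
\emph{On which classes of sparse graphs is \CG\ polynomial-time solvable?}

\subsection*{Our Results}

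We answer this question for all minor-closed classes, and for all classes defined by bounds on the maximum degree and the clique number. A graph is an \emph{apex graph} if it can be made planar by deleting at most one vertex.
\begin{itemize}
\item On a minor-closed class, \CG\ is \NP-complete if the class contains all apex graphs, and it is linear-time solvable otherwise (Theorem~\ref{t-minor}). The algorithm applies, for example, to planar graphs, to graphs of bounded genus and to graphs of bounded treewidth.
\item On graphs of maximum degree at most $\Delta$ and clique number at most $\omega$, \CG\ is \NP-complete if $\Delta\geq 8$ and $\omega\geq 4$, and it is linear-time solvable otherwise (Theorem~\ref{t-degree}).
\end{itemize}

A single algorithm, given in Section~\ref{s-approach}, is behind both theorems. It labels the edges whose role is the same in every solution, discards them, and applies Courcelle's theorem to what remains. This scheme was formalized for square roots of graphs by Golovach, Heggernes, Kratsch, Lima and Paulusma~\cite{GHKLP19}. Here it is applied to the containment order of the complete sets of $G$. We show that the remaining structure has bounded treewidth whenever a certain graph $\Gamma(G)$ on the triangles of $G$ does.

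We treat minor-closed classes in Section~\ref{s-minor} and classes of bounded degree in Section~\ref{s-degree}. Each of these sections starts by bounding the treewidth of $\Gamma(G)$ and ends with the matching hardness reduction.

\section{Preliminaries}\label{s-pre}

All graphs are finite and simple. A graph $G$ has vertex set $V_G$ and edge set $E_G$, and $n=|V_G|$. For $A\subseteq V_G$, we write $N_G(A)$ for the set of vertices outside $A$ that have a neighbour in $A$. A \emph{complete set} is a set of pairwise adjacent vertices. We regard \emph{edges}, \emph{triangles} and \emph{tetrahedra} as complete sets of size 2, 3 and 4, and we write them as $xy$, $xyz$ and $xyzt$. The \emph{link} of an edge $xy$ is the subgraph induced by the common neighbours of $x$ and $y$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ later neighbours.

\subsection{Clique Graphs}

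A family of sets is \emph{Helly} if each subfamily of pairwise intersecting members has a common element. A \emph{cover} of $G$ is a family $\cF$ of complete sets of size at least~2 such that every edge is contained in a member of $\cF$.

\begin{lemma}[\cite{RS71}]\label{l-rs}
A graph is a clique graph if and only if it has a Helly cover.
\end{lemma}

Given a cover $\cF$, we define for every edge $e$ the complete set
\[
I(e)=\bigcap\{F\in\cF\mid e\subseteq F\}.
\]
A \emph{median} of a triangle $xyz$ is a vertex of $I(xy)\cap I(yz)\cap I(xz)$.

Berge and Duchet~\cite{BD75} proved that a family is Helly if and only if, for any three elements, the members containing at least two of them have a common element. For a cover, this condition holds trivially at three vertices that do not form a triangle. This gives the following criterion, which is also used in~\cite{AFFG09,AG04}.

\begin{lemma}\label{l-median}
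A cover is Helly if and only if every triangle has a median.
\end{lemma}

We use Lemmas~\ref{l-rs} and~\ref{l-median} without further mention. The next lemma collects the rules by which we reason about Helly covers.

\begin{lemma}\label{l-rules}
The following statements hold for every Helly cover.
\begin{itemize}
\item[(i)] If $e$ and $f$ are edges with $f\subseteq I(e)$, then $I(f)\subseteq I(e)$.
\item[(ii)] If a triangle contains one of its medians, then it is contained in a member.
\item[(iii)] Let $xyz$ be a triangle, and suppose that some $t\in I(xy)$ is neither equal nor adjacent to $z$. Then no member contains $xyz$, and every median of $xyz$ is a common neighbour of $x$, $y$ and $z$.
\item[(iv)] If $I(e)\neq e$, then $I(e)\setminus e$ is a dominating complete set of the link of $e$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), every member that contains $e$ also contains $f$. For (ii), take a member that contains the edge opposite to the median. For (iii), a member containing $xyz$ would contain both $t$ and $z$, which is impossible. By (ii), a median then lies outside $xyz$, and it is adjacent to all three vertices because $I(xy)$ and $I(yz)$ are complete.

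For (iv), let $t\in I(e)\setminus e$ and let $z$ be a vertex of the link that is neither equal nor adjacent to $t$. By (iii), a median of $e\cup\{z\}$ is a neighbour of $z$ in $I(e)\setminus e$.
\end{proof}

By (i), replacing a Helly cover by $\{I(e)\mid e\in E_G\}$ does not change any set $I(e)$. Hence every clique graph has a Helly cover with at most $|E_G|$ members, which shows the known fact that \CG\ is in \NP.

When we verify that a cover is Helly, we often use the following observation: if a triangle $T$ has an edge $e$ with $T\subseteq I(e)$, then the vertex of $T$ opposite to $e$ is a median of $T$.

\subsection{Treewidth}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $t$ for which there is a tree decomposition with bags of size at most $t+1$. We recall that every complete set lies in a bag, and that the bags meeting a connected subgraph form a subtree. The treewidth of a digraph is that of its underlying graph. We need the theorems of Bodlaender and Courcelle in the following combined form.

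\begin{lemma}[\cite{Bo96,Co90}]\label{l-courcelle}
For every integer $t$ and every sentence $\varphi$ of monadic second-order logic (MSO), one can decide in linear time whether a vertex-labelled digraph of treewidth at most $t$ satisfies $\varphi$.
\end{lemma}

A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its \emph{order} is the minimum size of a \emph{hitting set}, that is, of a set that meets all its elements.

\begin{lemma}[\cite{ST93}]\label{l-bramble}
Every graph $G$ has a bramble of order $\tw(G)+1$.
\end{lemma}

\subsection{Walls and Webs}

A \emph{wall} of height $k$ is a subdivision of the hexagonal grid with $k$ rows of $k$ bricks. Its boundary cycle $D$ is its \emph{perimeter}. The four \emph{corners} $c_1,c_2,c_3,c_4$ appear on $D$ in this order and divide it into four \emph{sides}. Let $W$ be a wall that is a subgraph of $G$. The \emph{compass} of $W$ is the subgraph of $G$ induced by $V_D$ together with the component of $G-V_D$ that contains $W-V_D$. A \emph{cross} consists of a $(c_1,c_3)$-path and a $(c_2,c_4)$-path that are vertex-disjoint. The wall is \emph{flat} if its compass has no cross.

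Giannopoulou and Thilikos sharpened the flat wall theorem of Robertson and Seymour~\cite{RS95}. In their version, the number of vertices deleted from the graph is smaller than the number of deletions needed to make the excluded minor planar. For an excluded apex graph, this gives the following.

\begin{lemma}[{\cite[Theorem~1]{GT13}}]\label{l-flat}
For every apex graph $H$ and every $k$ there is a $t$ such that every $H$-minor-free graph of treewidth greater than $t$ contains a flat wall of height $k$.
\end{lemma}

Consider a plane graph whose outer face is bounded by the cycle $c_1c_2c_3c_4$, in which every inner face is a triangle and every triangle is a face. For each of its triangles $T$, add a possibly empty complete set $X_T$ of new vertices and join it completely to $T$. The resulting graph is a \emph{web}, and we call the sets $T\cup X_T$ its \emph{cells}. We use the Two Paths Theorem of Seymour and Thomassen, as stated in~\cite{FW13}.

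\begin{lemma}[\cite{Se80,Th80}]\label{l-web}
A graph with distinct vertices $c_1,c_2,c_3,c_4$ has no cross if and only if it is a spanning subgraph of a web with outer cycle $c_1c_2c_3c_4$.
\end{lemma}

\section{General Algorithmic Approach}\label{s-approach}

Let $\Gamma(G)$ be the graph whose vertices are the triangles of $G$, where two triangles are adjacent if their union is a complete set. In this section we solve \CG\ for sparse graphs $G$ such that $\Gamma(G)$ has bounded treewidth. The treewidth of $G$ itself may be arbitrarily large.

We label an edge \emph{blue} if its link is nonempty and connected, and \emph{red} otherwise. By Lemma~\ref{l-rules}(iv),
\begin{equation}\label{e-red}
I(e)=e\quad\text{for every red edge $e$ and every Helly cover.}
\end{equation}
Let $\cP(G)$ consist of the blue edges and the complete sets of size at least~3. Given $\cL\subseteq\cP(G)$, we say that a blue edge $e$ \emph{forces} a triangle $T$ if every member of $\cL$ that contains $e$ also contains $T$. The next lemma shows that the red edges can be discarded.

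\begin{lemma}\label{l-char}
A graph $G$ is a clique graph if and only if there is a family $\cL\subseteq\cP(G)$ such that every blue edge is contained in a member of $\cL$, and every triangle $T$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] some blue edge of $T$ forces $T$;
\item[(b)] all three edges of $T$ are blue, and there is a tetrahedron $Q\supset T$ such that each edge $e$ of $T$ forces the triangle of $Q$ that contains $e$ and differs from $T$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\cF$ be a Helly cover and put $\cL=\cF\cap\cP(G)$. Every member of $\cF$ that contains a blue edge belongs to $\cL$. Let $m$ be a median of a triangle $T$. By~\eqref{e-red}, each edge of $T$ that does not contain $m$ is blue. Hence (a) holds if $m\in T$, and (b) holds with $Q=T\cup\{m\}$ if $m\notin T$.

Now let $\cL$ be as in the statement. Adding all red edges to $\cL$ gives a cover, and none of the added members contains a blue edge. In case (a), the vertex opposite to the forcing edge is a median of $T$. In case (b), the vertex of $Q\setminus T$ is a median of $T$.
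\end{proof}

We view $\cP(G)$ as a digraph with an arc from $X$ to $Y$ whenever $X\subsetneq Y$. Its vertices carry labels that mark the sets of size 2, 3 and~4.

\begin{lemma}\label{l-poset}
If $\tw(\Gamma(G))<t$, then $\tw(\cP(G))<3t+2^t$.
\end{lemma}

\begin{proof}
Take a tree decomposition of $\Gamma(G)$ with bags of size at most $t$. Replace each bag $B$ by a new bag, which consists of the blue edges of the triangles in $B$ and of the complete sets of size at least~3 all of whose triangles are in $B$. The new bag has at most $3t+2^t$ elements.

The triangles containing a blue edge $e$ induce a nonempty connected subgraph of $\Gamma(G)$, because the link of $e$ is nonempty and connected. So the new bags containing $e$ form a nonempty subtree. The triangles of a complete set $X$ with $|X|\geq 3$ are pairwise adjacent in $\Gamma(G)$. So the new bags containing $X$ form a nonempty intersection of subtrees, which is a subtree. Finally, a new bag containing $X$ contains every element of $\cP(G)$ that is a subset of $X$. Hence every arc lies in a bag.
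\end{proof}

\begin{lemma}\label{l-algo}
For all fixed $d$ and $t$, \CG\ can be solved in $O(n)$ time on $d$-degenerate graphs $G$ with $\tw(\Gamma(G))\leq t$.
\end{lemma}

\begin{proof}
We compute in linear time an ordering in which each vertex has at most $d$ later neighbours. Adjacency can then be tested in constant time. A complete set consists of its first vertex and some later neighbours of that vertex. Hence there are at most $2^dn$ complete sets, and we can store them in a table with constant access time. Running through the subsets of each of them gives all containments in $O(n)$ time.

The vertices and edges of the link of $e$ correspond to the triangles and tetrahedra containing $e$. So the links have total size $O(n)$, and we can label all edges and construct $\cP(G)$ in $O(n)$ time.

The condition of Lemma~\ref{l-char} is an MSO sentence about $\cP(G)$. It quantifies over one set $\cL$, and the rest of it is first-order in the containment relation and the labels. In particular, all edges of a triangle $T$ are blue if and only if $\cP(G)$ has three elements of size~2 below $T$. We finish by applying Lemmas~\ref{l-poset} and~\ref{l-courcelle}.
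\end{proof}

\section{Minor-Closed Classes}\label{s-minor}

In this section we prove our first dichotomy.

\begin{theorem}\label{t-minor}
Let $\cG$ be a minor-closed class of graphs. If $\cG$ contains all apex graphs, then \CG\ is \NP-complete on $\cG$. Otherwise it can be solved in $O(n)$ time on $\cG$.
\end{theorem}

\subsection{Structural Lemmas}

For planar graphs there is an elementary argument that gives a small bound, so we present it separately.

\begin{lemma}\label{l-planar}
If $G$ is planar, then $\tw(\Gamma(G))\leq 3$.
\end{lemma}

\begin{proof}
Fix a plane drawing and a triangle $T$. For a tetrahedron $Q$, the set $Q\setminus T$ is nonempty and complete, so it lies on one side of the closed curve formed by $T$. We call this the side of $Q$. Two tetrahedra that share a triangle other than $T$ have a common vertex not in $T$, so they are on the same side. Two distinct tetrahedra containing $T$ are on different sides, since otherwise we could extend their union to a plane drawing of $K_{3,3}$.

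It follows that the bipartite incidence graph of the triangles and the tetrahedra has no cycle through $T$. As $T$ was arbitrary, this graph is a forest. Give each triangle $T$ the bag $\{T\}$, and give each tetrahedron the bag of its four triangles. Since $G$ has no $K_5$, every edge of $\Gamma(G)$ lies in a bag. Joining the components of the forest gives a tree decomposition of $\Gamma(G)$.
\end{proof}

\begin{lemma}\label{l-apexfree}
For every apex graph $H$ there is a constant $t'$ such that $\tw(\Gamma(G))\leq t'$ for every $H$-minor-free graph $G$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $\Gamma(G)$, and let $G_C$ be the subgraph of $G$ induced by the union of the triangles in $C$. Let $t$ be given by Lemma~\ref{l-flat} for $k=20$. We show that $\tw(G_C)\leq t$. This suffices, because replacing each bag by the triangles of $C$ inside it gives a tree decomposition of $C$ with bags of size at most $\binom{t+1}{3}$.

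Suppose that $\tw(G_C)>t$. Then $G_C$ has a flat wall $W$ of height~20. Let $D$ be its perimeter and let $M$ be its compass. By Lemma~\ref{l-web}, $M$ is a spanning subgraph of a web $M^+$.

We claim that every complete set of $M^+$ of size at least~3 lies in exactly one cell. The plane graph underlying $M^+$ has no $K_4$, as the outer triangle of a $K_4$ would not be a face. So such a set either is a triangle of this plane graph, or meets some $X_T$ and then lies in $T\cup X_T$. The cell is unique because two cells share at most two vertices. In particular, two triangles of $M$ whose union is complete lie in the same cell.

Let $x$ be a vertex of $W$ that lies on its middle horizontal path and on its middle vertical path. As $C$ is connected and its triangles cover $G_C$, there is a path $T_0,\ldots,T_r$ in $C$ such that $x\in T_0$ and $T_r$ is the only one of these triangles that meets $D$. Let $y\in T_r\cap V_D$. The vertices of these triangles outside $D$ induce a connected graph containing $x$, so all the triangles lie in $M$. Hence they all lie in one cell, and $x$ and $y$ are adjacent in $M^+$.

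After a cyclic renaming of the corners, $y$ lies on the side $c_1c_2$ and $y\neq c_2$. The wall contains disjoint paths $P$ and $P'$, without inner vertices on $D$, such that $P$ joins $x$ to an inner vertex of the side $c_3c_4$, and $P'$ joins inner vertices of the sides $c_2c_3$ and $c_4c_1$. Indeed, we can take $P$ along the horizontal or vertical path through $x$, and $P'$ along a path of the other kind that runs between $x$ and the side $c_1c_2$.

We now go from $c_1$ along its side to $y$, use the edge $yx$ and the path $P$, and continue along the side $c_3c_4$ to $c_3$. We also go from $c_2$ along the side $c_2c_3$ to $P'$, follow $P'$, and continue along the side $c_4c_1$ to $c_4$. These two paths form a cross in $M^+$, which contradicts Lemma~\ref{l-web}.
\end{proof}

\subsection{The Reduction}

It is convenient to be able to prescribe edges as members of the cover. For $R\subseteq E_G$, let $G^R$ be obtained from $G$ by adding, for each $e\in R$, a new vertex $z_e$ adjacent to the two ends of $e$.

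\begin{lemma}\label{l-prescribe}
Suppose that every edge of $R$ lies in a triangle of $G$. Then $G^R$ is a clique graph if and only if $G$ has a Helly cover $\cF$ with $R\subseteq\cF$.
\end{lemma}

\begin{proof}
Given such a cover $\cF$, add the triangles $e\cup\{z_e\}$ for $e\in R$. This does not change $I(f)$ for any $f\in E_G$. Each new triangle equals $I(f)$ for both of its new edges $f$, so it has a median.

Conversely, take a Helly cover of $G^R$. The edges of $R$ are red in $G^R$, so $I(e)=e$ for $e\in R$ by~\eqref{e-red}. The links of the other edges of $G$ contain no new vertex. Hence $\{I(e)\mid e\in E_G\}$ is a cover of $G$ that includes $R$. By Lemma~\ref{l-rules}(i) it has the same sets $I(e)$, so it is Helly.
\end{proof}

\begin{lemma}\label{l-apexhard}
\CG\ is \NP-complete on apex graphs.
\end{lemma}

\begin{proof}
Satisfiability is \NP-complete for formulas with a planar incidence graph in which every clause has two or three literals on distinct variables and every variable occurs in at most three clauses~\cite{DJPSY94}. To each clause of size~2 we add a new \emph{dummy} variable as a positive literal. We then ask for a satisfying assignment in which all dummy variables are false. Every clause now has three variables, and every variable is in at most three clauses. By Hall's theorem, we can select a \emph{special} literal in each clause so that the selected literals have distinct variables.

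\medskip
\noindent
\textbf{The variable gadget.} For a variable $x$ we create a vertex $q_0$ and, for each literal $\ell\in\{x,\neg x\}$, vertices $p_0^\ell,\ldots,p_{11}^\ell$ and $q_1^\ell,\ldots,q_{11}^\ell$. We put $q_0^\ell=q_0$ and $q_{-1}^\ell=p_0^{\neg\ell}$, and we omit the superscript when the literal is clear. The gadget is the union, over both literals, of the triangles
\[
p_iq_{i-1}q_i\quad(0\leq i\leq 11)\qquad\text{and}\qquad p_ip_{i+1}q_i\quad(0\leq i\leq 10).
\]
Let $e_i=q_{i-1}q_i$. The gadget is a triangulated polygon, and the edges $e_1,\ldots,e_{11}$ of both literals lie on its outer cycle.

\medskip
\noindent
\textbf{The clause gadget.} For a clause we create an edge $ab$, a path $c,d,w,u$, and all edges between $\{a,b\}$ and $\{c,d,w,u\}$. We add a vertex $y$ adjacent to $u$ and $a$, and a vertex $y'$ adjacent to $u$ and $b$. This graph has a plane drawing with outer triangle $abc$: place $d$ inside $abc$, then $w$ inside $abd$, then $u$ inside $abw$, and finally $y$ inside $auw$ and $y'$ inside $buw$.

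\medskip
\noindent
\textbf{The graph.} For each clause, we identify $ab$ with the edge $e_{11}$ of its special literal. We identify $ac$ with one of the edges $e_2,e_5,e_8$ of its second literal, and $bc$ with one of the edges $e_2,e_5,e_8$ of its third literal. No edge of a variable gadget is used twice. Call the resulting graph $G_0$.

The identifications can be made so that $G_0$ is planar. Draw each gadget in a small disc around its vertex in a plane drawing of the incidence graph. A gadget has at most three edges to be identified, all on its outer cycle, so after a possible reflection they appear in the required cyclic order. Thicken each edge of the incidence graph to a band between the two corresponding edges, and identify their ends along the borders of the band. The rest of the proof does not depend on which end is identified with which.

The used edges of a variable gadget form an induced matching in it, and they belong to distinct clauses. Hence the triangles $abc$ of distinct clauses are disjoint, and there are no edges between them. Every other vertex is in only one gadget. It follows that every gadget is an induced subgraph of $G_0$ and that every complete set of $G_0$ lies in a gadget.

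Let $G$ be obtained from $G_0$ by adding a vertex $v$ adjacent to all other vertices. Let $R$ consist of
\begin{itemize}
\item the edge $p_0^xp_0^{\neg x}$ for every variable $x$;
\item the edge $vp_0^{\neg x}$ for every dummy variable $x$; and
\item the edges $va$, $vb$, $vc$ and $uw$ for every clause.
\end{itemize}
Each edge of $R$ lies in a triangle of $G$, and $G^R-v$ is planar. By Lemma~\ref{l-prescribe}, it remains to prove the following two claims.

\medskip
\noindent
\textbf{Claim 1.} \emph{If $G$ has a Helly cover that includes $R$, then there is a satisfying assignment in which all dummy variables are false.}

\medskip
\noindent
Call a literal $\ell$ \emph{blocked} if $q_{-1}^\ell\in I(vp_0^\ell)$. A median of $vp_0^xp_0^{\neg x}$ lies in the edge $p_0^xp_0^{\neg x}\in R$, so $x$ or $\neg x$ is blocked. If $x$ is a dummy variable, then $\neg x$ is not blocked, because $vp_0^{\neg x}\in R$. We set $x$ to false if and only if the literal $x$ is blocked. Then all dummy variables are false, and every false literal is blocked.

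Consider a blocked literal. Suppose that $q_{i-1}\in I(vp_i)$ for some $i\leq 10$; this holds for $i=0$. The vertex $q_{i-1}$ is not adjacent to $p_{i+1}$, and the common neighbours of $p_i$ and $p_{i+1}$ are $v$ and $q_i$. By Lemma~\ref{l-rules}(iii), the median of $vp_ip_{i+1}$ is $q_i$, and no member contains this triangle. By induction we obtain
\[
q_i\in I(vp_{i+1})\quad\text{and}\quad I(p_ip_{i+1})=p_ip_{i+1}q_i\qquad\text{for }0\leq i\leq 10.
\]
For $1\leq i\leq 10$, Lemma~\ref{l-rules}(i) now gives $I(p_iq_{i-1})\subseteq p_{i-1}p_iq_{i-1}$ and $I(p_iq_i)\subseteq p_ip_{i+1}q_i$. So the median of $p_iq_{i-1}q_i$ is $p_i$, and
\begin{equation}\label{e-middle}
p_i\in I(e_i)\qquad\text{for }1\leq i\leq 10.
\end{equation}
If the literal is special for some clause, then $vq_{11}\in R$. In that case the triangle $vp_{11}q_{11}$ lies in a member by Lemma~\ref{l-rules}(ii). Since $q_{10}\in I(vp_{11})$, we find that
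\begin{equation}\label{e-end}
\text{some member contains }e_{11}\cup\{p_{11}\}.
\end{equation}

For contradiction, assume that all three literals of a clause are false, and thus blocked. As $uw\in R$, the triangle $vuw$ has $u$ or $w$ as a median.

First suppose that $u\in I(vw)$. As $u$ is not adjacent to $d$, Lemma~\ref{l-rules}(iii) shows that $a$ or $b$ is a median of $vwd$. By symmetry we may assume that $a\in I(vd)$. Since $vc\in R$, Lemma~\ref{l-rules}(ii) gives a member that contains $vdc$. This member contains $a$, and hence it contains $I(ac)$. By~\eqref{e-middle}, it contains a vertex $p_i$. This is impossible, as $p_i$ is not adjacent to $d$.

Now suppose that $w\in I(vu)$. The vertex $w$ is not adjacent to $y$, and the common neighbours of $u$ and $y$ are $v$ and $a$. So Lemma~\ref{l-rules}(iii), applied to $vuy$, gives $I(uy)=uya$. Hence $I(ua)\subseteq uya$, and in the same way $I(ub)\subseteq uy'b$. The median of $uab$ is therefore $u$, so $u\in I(ab)$. This contradicts~\eqref{e-end}, as $u$ is not adjacent to $p_{11}$. Claim~1 follows.

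\medskip
\noindent
\textbf{Claim 2.} \emph{If there is a satisfying assignment in which all dummy variables are false, then $G$ has a Helly cover that includes $R$.}

\medskip
\noindent
We list members, and we declare some vertices \emph{active}. For each false literal we take
\[
F_i=vp_iq_{i-1}q_i\quad(0\leq i\leq 11)\qquad\text{and}\qquad p_ip_{i+1}q_i\quad(0\leq i\leq 10),
\]
and its vertices $p_0,\ldots,p_{11}$ are active. For each clause we take $F=\{v,a,b,w,u\}$, and we choose one true literal.
\begin{itemize}
\item If it is attached at $bc$, then we take $wdb$, $vdab$ and $vdbc$, and $w,d$ are active.
\item If it is attached at $ac$, then we take $wda$, $vdab$ and $vdac$, and $w,d$ are active.
\item If it is attached at $ab$, then we take $uay$, $vay$, $uby'$ and $vby'$, and $u,y,y'$ are active.
\end{itemize}
We also take the edges of $R$. These members cover all edges with an active end. Finally, for each edge $e$ that they do not cover, we take $e\cup\{v\}$. This last step does not change $I(f)$ if $f$ has an active end or is an edge of $G_0$ that was already covered.

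Every member that does not contain $v$ has at most one inactive vertex. Hence $v\in I(e)$ for every edge $e$ with two inactive ends, and $v$ is a median of every triangle without an active vertex. We check the other triangles.

First consider a false literal. The triangles $vp_iq_{i-1}$ and $vp_iq_i$ lie in $I(vp_i)=F_i$. The triangles $vp_ip_{i+1}$ and $p_ip_{i+1}q_i$ have median $q_i$. The members listed for a clause contain $ac$ or $bc$ only if the literal attached there is true. So for $i\leq 10$, the triangle $p_iq_{i-1}q_i$ lies in $I(e_i)=F_i$. For $i=11$ it lies in $I(p_{11}q_{11})=F_{11}$.

Next consider a clause whose chosen literal is attached at $bc$; the case of $ac$ is symmetric. We have $I(wv)=I(wa)=I(ub)=F$. A triangle containing $w$ but not $d$ lies in $F$ and contains one of these three edges. Every member containing $d$ contains $b$. So $b$ is a median of $dwv$, of $dwa$ and of every triangle containing $db$. The remaining triangles $dva$, $dvc$ and $dac$ have median $v$, since $I(da)=vdab$ and $I(dc)=vdbc$.

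Finally consider a clause whose chosen literal is attached at $ab$. As this literal is true, we have $I(uv)=I(ab)=I(aw)=I(bw)=F$. The three triangles containing $y$ have median $a$, and the three containing $y'$ have median $b$. Every other triangle containing $u$ lies in $F$ and contains one of the edges $uv,ab,aw,bw$. This proves Claim~2 and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-minor}]
If $\cG$ contains all apex graphs, we apply Lemma~\ref{l-apexhard}. Otherwise there is an apex graph $H$ such that all graphs in $\cG$ are $H$-minor-free. By a theorem of Mader~\cite{Ma67}, these graphs are $d$-degenerate for some $d$ that depends only on $H$. We apply Lemmas~\ref{l-apexfree} and~\ref{l-algo}. For planar graphs, Lemma~\ref{l-planar} can be used in place of Lemma~\ref{l-apexfree}.
\end{proof}

\section{Graphs of Bounded Degree}\label{s-degree}

We now turn to our second dichotomy.

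\begin{theorem}\label{t-degree}
Let $\Delta$ and $\omega$ be fixed. On graphs of maximum degree at most $\Delta$ and clique number at most $\omega$, \CG\ is \NP-complete if $\Delta\geq 8$ and $\omega\geq 4$. Otherwise it can be solved in $O(n)$ time.
\end{theorem}

\subsection{Structural Lemmas}

Let $\Lambda(G)$ be the graph whose vertices are the tetrahedra of $G$, where two tetrahedra are adjacent if they share a triangle. We will show that if $G$ has maximum degree at most~7, then a shortest path of $\Lambda(G)$ uses up so much degree that other paths can escape from it only near its ends.

For a path $P$ in $\Lambda(G)$, let $S_P\subseteq V_G$ be the union of its tetrahedra. Let $S_P^*$ be the union of its first three and its last three tetrahedra, so that $|S_P^*|\leq 12$.

\begin{lemma}\label{l-local}
Let $G$ have maximum degree at most~$7$, and let $P$ be a shortest path between two vertices of $\Lambda(G)$. If $w\in S_P\setminus S_P^*$ has at most four neighbours in $S_P$, then each of these neighbours has at least six neighbours in $S_P$.
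\end{lemma}

\begin{proof}
Two nonconsecutive tetrahedra of $P$ share at most two vertices. So if $Q,Q',Q''$ are consecutive on $P$, in either direction, then
\begin{equation}\label{e-step}
\text{the vertex of $Q'\setminus Q$ is in $Q''$, and the vertex of $Q''\setminus Q'$ is not in $Q$.}
\end{equation}
Consider a maximal sequence of consecutive tetrahedra of $P$ that contain $w$. By~\eqref{e-step}, it has at least two terms. It has at most two, because three consecutive tetrahedra cover six vertices. As $w\notin S_P^*$, there is a subpath $Q_1,\ldots,Q_8$ of $P$ in which these two terms are $Q_4$ and $Q_5$. We write
\[
Q_3=abpc,\qquad Q_4=abcw,\qquad Q_5=abwq,\qquad Q_6=abqr.
\]
Since $Q_3$ and $Q_6$ are at distance~3, the edges $pc$ and $qr$ are disjoint and no edge joins them. Hence $U=\{a,b,p,c,w,q,r\}$ has seven vertices, and the neighbours of $w$ in $S_P$ are exactly $a,b,c,q$. Each of $a$ and $b$ has six neighbours in $U$, and so at most one outside $U$. By symmetry, it remains to find six neighbours of $c$ in $S_P$.

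Let $s$ be the vertex of $Q_2\setminus Q_3$. By~\eqref{e-step}, we have $p\in Q_2$ and $s\notin Q_3\cup Q_4$. As $s$ is adjacent to $p$, it is not $q$ or $r$. Thus $s\notin U$. Moreover, $Q_2$ contains $a$ or $b$. In the same way, $Q_7$ contains $r$, a vertex $s'\notin U$, and $a$ or $b$.

Suppose that $s$ is adjacent to both $a$ and $b$. Then $s'=s$. In the sequence $Q_2$, $abps$, $absr$, $Q_7$, consecutive tetrahedra are equal or adjacent. This is impossible, because $Q_2$ and $Q_7$ are at distance~5. So we may assume that $Q_2=acps$. All neighbours of $a$ then lie in $U\cup\{s\}$.

Let $t$ be the vertex of $Q_1\setminus Q_2$. By~\eqref{e-step}, we have $s\in Q_1$ and $t\notin Q_2\cup Q_3$. The vertex $t$ is adjacent to $c$ or $p$, so it is not $q$ or $r$. It is adjacent to $s$, so it is not $w$. Hence $t\notin U\cup\{s\}$, and $t$ is not adjacent to $a$. It follows that $Q_1=cpst$. Thus $c$ has the six neighbours $a,b,w,p,s,t$ in $S_P$.
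\end{proof}

The next lemma converts information of this kind into a bound on the treewidth. For a path $P$, let $P^-$ be obtained by deleting its last vertex.

\begin{lemma}\label{l-global}
Let $\Lambda$ be a connected graph of maximum degree at most $d$, where $d\geq 2$, and let $k\geq 1$. Suppose that every shortest path $P$ is assigned a set $A_P\supseteq V_P$ such that
\[
|N_\Lambda(A_P)|\leq k\qquad\text{and}\qquad |A_P\setminus A_{P^-}|\leq k,
\]
where the empty path is assigned the empty set. Then $\tw(\Lambda)<(d+1)^{2k}$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{l-bramble}, there is a bramble with a minimum hitting set $Z$ such that $|Z|>(d+1)^{2k}\geq 3k$.

We show by induction on the length of $P$ that $A_P$ contains no element of the bramble. Suppose that $A_P$ contains one but $A_{P^-}$ does not. Then every element meets $A_P\cup N_\Lambda(A_P)$, and every element that meets $A_{P^-}$ also meets $N_\Lambda(A_{P^-})$. Hence $N_\Lambda(A_P)\cup(A_P\setminus A_{P^-})\cup N_\Lambda(A_{P^-})$ is a hitting set of size at most $3k$, a contradiction.

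It follows that $(Z\setminus A_P)\cup N_\Lambda(A_P)$ is a hitting set for every shortest path $P$. By the minimality of $Z$, we have $|Z\cap A_P|\leq k$.

Take a breadth-first search tree of $\Lambda$. Starting at its root, move repeatedly to a child whose subtree contains the most vertices of $Z$, and stop when no subtree of a child meets $Z$. This gives a shortest path $P=t_0,\ldots,t_m$. Let $n_i$ be the number of vertices of $Z$ in the subtree of $t_i$. Then $n_0=|Z|$, $n_m=1$ and $n_i\leq 1+dn_{i+1}\leq(d+1)n_{i+1}$. So $n_i>n_{i+1}$ for more than $2k$ indices $i$.

For each such index there is a path from $t_i$ to $Z$ that lies in the subtree of $t_i$ and avoids the subtree of $t_{i+1}$. These paths are pairwise disjoint. Each starts in $A_P$, so it meets $N_\Lambda(A_P)$ or ends in $Z\cap A_P$. Hence there are at most $2k$ of them, a contradiction.
\end{proof}

\begin{lemma}\label{l-seven}
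There is a constant $t$ such that $\tw(\Gamma(G))\leq t$ for every graph $G$ of maximum degree at most~$7$.
\end{lemma}

\begin{proof}
Each vertex of $G$ is in at most $\binom73=35$ tetrahedra, and $\Lambda=\Lambda(G)$ has maximum degree at most~16. For a shortest path $P$ of $\Lambda$, let $A_P$ be the set of tetrahedra in the component of $P$ that have at least two vertices in $S_P$. A tetrahedron of $A_P\setminus A_{P^-}$ meets the last tetrahedron of $P$, so there are at most $4\cdot 35$ of them.

Let $Q\in N_\Lambda(A_P)$, and let $Q'\in A_P$ be adjacent to $Q$. Then $Q=wxyz$ and $Q'=wxyu$, where $w,u\in S_P$ and $x,y,z\notin S_P$. So $w$ has at most four neighbours in $S_P$, and its neighbour $u$ has at most five. By Lemma~\ref{l-local}, we have $w\in S_P^*$. Hence $|N_\Lambda(A_P)|\leq 12\cdot 35$. Applying Lemma~\ref{l-global} to each component, we find that $\tw(\Lambda)$ is bounded by a constant.

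Take an optimal tree decomposition of $\Lambda$. In each bag, replace every tetrahedron $Q$ by the triangles $T$ for which $T\cup Q$ is complete. There are at most $\binom83$ such triangles. For a fixed triangle $T$, the tetrahedra $Q$ with $T\cup Q$ complete induce a connected subgraph of $\Lambda$. Indeed, each of them is joined within $T\cup Q$ to a tetrahedron containing $T$, and the tetrahedra containing $T$ are pairwise adjacent. Two adjacent triangles of $\Gamma(G)$ share a bag, as their union contains a tetrahedron. Triangles in no tetrahedron are isolated in $\Gamma(G)$ and receive bags of their own. This gives a tree decomposition of $\Gamma(G)$ with bags of bounded size.
\end{proof}

\subsection{The Reduction}

With degree~8, three long chains of tetrahedra can meet in one triangle. We first describe the constraint problem that such chains encode.

A \emph{network} is a triangle-free graph $\cN$ in which each node has three \emph{ports}, indexed by $\mathbb{Z}_3$. Each edge is attached to one port at each of its ends, and no port is used twice. A port that is not used is \emph{free}. A \emph{loading} gives ports $0,1,2$ of each node one of the following triples of \emph{loads}:
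\[
(1,3,2),\qquad(2,1,3),\qquad(3,2,1).
\]
So if port $s$ has load~1, then port $s+1$ has load~3 and port $s+2$ has load~2. The loading is \emph{feasible} if the two loads at the ends of each edge add up to at most~4.

\begin{lemma}\label{l-network}
It is \NP-hard to decide whether a network has a feasible loading.
\end{lemma}

\begin{proof}
We reduce from \textsc{3-Sat} with exactly three literals in each clause. For each clause we create a node, whose ports correspond to the three occurrences of literals in the clause. For each ordered pair $(\sigma,\tau)$ of occurrences of complementary literals we create nodes $\alpha(\sigma,\tau)$ and $\beta(\sigma,\tau)$. We add the following edges.
\begin{itemize}
\item[(1)] Port 1 of $\alpha(\sigma,\tau)$ is joined to port 0 of $\beta(\sigma,\tau)$.
\item[(2)] Port 1 of $\beta(\sigma,\tau)$ is joined to port 1 of $\beta(\tau,\sigma)$.
\item[(3)] Let $\tau_1,\ldots,\tau_r$ be the occurrences complementary to $\sigma$, if there are any. The clause port of $\sigma$ is joined to port 0 of $\alpha(\sigma,\tau_1)$. For $i<r$, port 2 of $\beta(\tau_i,\sigma)$ is joined to port 0 of $\alpha(\sigma,\tau_{i+1})$.
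\end{itemize}
Each $\alpha$-node has two neighbours, which are distinct and nonadjacent. The edges that are not incident with an $\alpha$-node form a matching. So we have constructed a network.

First suppose that there is a feasible loading. In each clause, choose the occurrence $\sigma$ whose port has load~3. Following the edges from this port, we find that $\alpha(\sigma,\tau_1)$ and $\beta(\sigma,\tau_1)$ have loads $(1,3,2)$, and that $\beta(\tau_1,\sigma)$ has loads $(2,1,3)$. Port 2 of the last node has load~3, so the argument repeats for $\tau_2,\ldots,\tau_r$. If two complementary occurrences were chosen, then an edge of type (2) would have load~3 at both ends. Hence the chosen literals can all be made true.

Now suppose that there is a satisfying assignment. Choose one true occurrence in each clause and give its port load~3. Give $\alpha(\sigma,\tau)$ the loads $(1,3,2)$ if $\sigma$ is chosen, and $(2,1,3)$ otherwise. Give $\beta(\sigma,\tau)$ the loads $(1,3,2)$ if $\sigma$ is chosen, $(2,1,3)$ if $\tau$ is chosen, and $(3,2,1)$ if neither is chosen. Every edge of type (1) has load~1 at one end. The loads on an edge of type (2) add up to~4. An edge of type (3) for $\sigma$ has load~1 at its $\alpha$-node if $\sigma$ is chosen, and load at most~2 at both ends otherwise. So the loading is feasible.
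\end{proof}

\begin{lemma}\label{l-eight}
\CG\ is \NP-complete on graphs of maximum degree~$8$ and clique number~$4$.
\end{lemma}

\begin{proof}
Given a network $\cN$, we construct a graph $G$. For each node we create a triangle $z_0z_1z_2$, called a \emph{junction}. A \emph{helix} is a graph on vertices $x_1,\ldots,x_7$ in which $x_i$ and $x_k$ are adjacent if and only if $1\leq|i-k|\leq 3$. For each edge of $\cN$, between port $j$ of a junction $z_0z_1z_2$ and port $k$ of a junction $z_0'z_1'z_2'$, we add a helix with
\[
(x_1,x_2,x_3)=(z_j,z_{j+1},z_{j+2}),\qquad(x_7,x_6,x_5)=(z'_k,z'_{k+1},z'_{k+2}),
\]
and with a new vertex $x_4$. For each free port $j$ we add a helix with $(x_1,x_2,x_3)=(z_j,z_{j+1},z_{j+2})$ and with new vertices $x_4,\ldots,x_7$.

A vertex of a junction plays each of the roles $x_1,x_2,x_3$ once, when the helices are numbered from that junction. So its degree is $2+1+2+3=8$. All other vertices have degree at most~6.

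Two helices are disjoint or intersect exactly in a junction, so every helix is an induced subgraph of $G$. Moreover, every complete set lies in a helix. This is clear if the set has a vertex outside the junctions. Otherwise it meets at most two junctions, because $\cN$ is triangle-free. Hence $G$ has clique number~4. An edge that is not inside a junction lies in a unique helix, and this helix contains its link. By Lemma~\ref{l-network}, it remains to prove the following two claims.

\medskip
\noindent
\textbf{Claim 1.} \emph{If $G$ has a Helly cover, then $\cN$ has a feasible loading.}

\medskip
\noindent
Consider a junction $Z=z_0z_1z_2$. Number its three helices from $Z$, and let $y_j$ be the vertex $x_4$ of the helix at port $j$. As $Z$ has a median, it has an edge $e=z_sz_{s+1}$ with $I(e)\neq e$. The link of $e$ is a tree. It consists of the star with centre $z_{s+2}$ and leaves $y_0,y_1,y_2$, and of the vertex $x_5$ of the helix at port $s+2$, which is attached to $y_{s+2}$. The only dominating complete set of this tree is $z_{s+2}y_{s+2}$. By Lemma~\ref{l-rules}(iv),
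\begin{equation}\label{e-junction}
I(e)=Z\cup\{y_{s+2}\}.
\end{equation}
We call $e$ the \emph{marked} edge of $Z$, and we give ports $s$, $s+1$, $s+2$ the loads $1$, $3$, $2$. In a helix at a port of load 1, 2 or 3, the marked edge is $x_1x_2$, $x_2x_3$ or $x_1x_3$, respectively.

Suppose that the loads on some edge of $\cN$ add up to at least~5. Number its helix so that the load at $x_1x_2x_3$ is~3. By~\eqref{e-junction}, $I(x_1x_3)$ contains a vertex that is neither equal nor adjacent to $x_4$. By Lemma~\ref{l-rules}(iii), the median of $x_1x_3x_4$ is $x_2$, so $x_2\in I(x_3x_4)$. As $x_2$ is not adjacent to $x_6$, the same rule shows that the median of $x_3x_4x_6$ is $x_5$. Thus
\[
x_2,x_5\in I(x_3x_4)\qquad\text{and}\qquad x_5\in I(x_3x_6).
\]
If the load at the other end is~2, then \eqref{e-junction} and Lemma~\ref{l-rules}(i) give $x_7\in I(x_5x_6)\subseteq I(x_3x_6)$, although $x_3$ and $x_7$ are not adjacent. If it is~3, then by symmetry $x_6\in I(x_4x_5)\subseteq I(x_3x_4)$, although $x_2$ and $x_6$ are not adjacent. Both cases are impossible, and Claim~1 follows.

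\medskip
\noindent
\textbf{Claim 2.} \emph{If $\cN$ has a feasible loading, then $G$ has a Helly cover.}

\medskip
\noindent
In each junction we mark the edge $z_sz_{s+1}$, where $s$ is the port of load~1. For a helix at a free port, we give the end $x_5x_6x_7$ load~1, mark $x_6x_7$, and take the triangle $x_5x_6x_7$ as a member. After a possible reversal, the loads at the ends $x_1x_2x_3$ and $x_5x_6x_7$ of any helix form one of the four pairs below. We take the members listed for this pair, where we write $i$ for $x_i$.
\[
\begin{array}{c|c|l}
\text{loads}&\text{marked edges}&\text{members}\\\hline
(1,1)&12,\ 67&134,\ 2345,\ 3456,\ 457\\
(2,1)&23,\ 67&1234,\ 245,\ 3456,\ 457\\
(3,1)&13,\ 67&124,\ 2345,\ 356,\ 456,\ 457\\
(2,2)&23,\ 56&1234,\ 245,\ 345,\ 346,\ 4567
\end{array}
\]
Each row covers the nine edges of the helix that are not inside $123$ or $567$. Each junction $Z$ lies in a tetrahedron taken for its port of load~2. So we have a cover.

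The table shows that this tetrahedron is the only member that contains the marked edge of $Z$. Similarly, in a helix at a free port, $567$ is the only member that contains $67$. Hence, for a marked edge $e$ of a helix, $I(e)$ contains the triangle at that end, and it also contains $x_4$ if the load at that end is~2. In particular, the triangles $123$ and $567$ have medians.

For each of the nine other edges $e$, all members containing $e$ appear in the row of the helix, so $I(e)$ can be read from that row. This gives the following medians for the other eleven triangles of the helix.
\[
\begin{array}{c|ccccccccccc}
\text{loads}&124&134&234&235&245&345&346&356&456&457&467\\\hline
(1,1)&3&3&3&3&4&4&4&5&5&5&5\\
(2,1)&2&3&4&4&4&4&4&5&5&5&5\\
(3,1)&2&2&2&3&4&5&5&5&5&5&5\\
(2,2)&2&3&4&4&4&4&4&4&4&5&6
\end{array}
\]
Every triangle of $G$ lies in a helix, so the cover is Helly. This proves Claim~2 and the lemma.
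\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-degree}]
If $\Delta\geq 8$ and $\omega\geq 4$, we apply Lemma~\ref{l-eight}. If $\Delta\leq 7$, then $\Gamma(G)$ has bounded treewidth by Lemma~\ref{l-seven}. If $\omega\leq 3$, which is the case already treated in~\cite{RS71}, then $\Gamma(G)$ has no edges. In the last two cases Lemma~\ref{l-algo} applies with $d=\Delta$.
\end{proof}

\section{Conclusions}\label{s-con}

We have classified the complexity of \CG\ on minor-closed classes and on classes given by bounds on the maximum degree and the clique number. The same criterion governs both classifications: unless ${\sf P}=\NP$, the problem is polynomial-time solvable on such a class exactly when the graphs $\Gamma(G)$ have bounded treewidth. For planar graphs this treewidth is at most~3. In the other cases we did not try to optimize the constants.

Two questions remain. First, the apex graphs of Lemma~\ref{l-apexhard} have clique number~5. Is \CG\ still \NP-complete on apex graphs of clique number~4? Second, for which graphs $H$ is \CG\ polynomial-time solvable on the graphs that exclude $H$ as a topological minor? This setting contains both kinds of sparsity considered here.

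\end{document}
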